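\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\allowdisplaybreaks

\begin{document}

\title{Source Coding with Uncertain Side Information: Zero Error Exponent
Above the Optimal Rate and Zero Correct-Decoding Exponent Below It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Slepian-Wolf coding when the side-information channel is only known
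to belong to a finite family, and the decoder must recover a letterwise
function of the source and the side information. Equivalently, one encoder
serves several decoders. For memoryless sources over finite alphabets, one
expects the error probability to decay exponentially above the optimal rate,
and the probability of correct decoding to decay exponentially below it. We
show that both expectations are false. First, we construct a source for which,
on a whole interval of achievable rates, the least error probability decays
only polynomially in the block length, even with variable-rate codes. Then, we
construct a source for which, on a whole interval of non-achievable rates, the
probability of correct decoding can be subexponential. For the second source,
vanishing symbol error needs strictly less rate than vanishing block error, and
a link of vanishing rate lowers the optimal rate by a constant. The proofs rest
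on a structure theorem: every nearly optimal code, linear or not, must
essentially send the sums of matched pairs of source bits.
\end{abstract}

\section{Introduction}

By the theorem of Slepian and Wolf (SW) \cite{SW}, a memoryless source $X$ can
be compressed at rate $H(X|Y)$ for a decoder that holds side information $Y$.
This threshold is sharp in three ways. Above it, the error probability decays
exponentially \cite{Gallager,CK}. Below it, the probability of correct decoding
decays exponentially \cite{OH}. It also stays in place if a vanishing fraction
of wrong letters is tolerated. Much subsequent work asks how large the
exponents are. Variable-rate codes increase the error exponent \cite{Chen}.
Weinberger and Merhav \cite{WM} bounded the trade-off between this exponent and
the exponent of the probability that the rate exceeds a threshold, and their
bounds meet at small error exponents. They proposed extending the analysis to
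sources whose statistics are only known to lie in a family.

All of this work presumes that there is a positive exponent to be computed. For
memoryless sources over finite alphabets, the presumption seems safe even when
the optimal rate is unknown. One repeats a good short code many times, and
removes the few errors with an outer code.

In this paper, we show that the presumption is false. We consider SW coding
with an uncertain side-information channel, where the decoder wants a letterwise
function of the source and the side information, as in \cite{OR}. In our
examples it simply wants those source bits that the side information marks. For
one source, the best error probability lies between $n^{-33}$ and $n^{-1}$
throughout an interval of rates above the optimal rate, where $n$ is the block
length. The trade-off of \cite{WM} thus collapses there, since no code has a
positive error exponent. For a second source, the exponential strong converse
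fails throughout an interval below the optimal rate. To the best of our
knowledge, these are the first examples of either kind in memoryless source
coding over finite alphabets.

The outer code fails because the encoder does not know which bits are wanted.
Almost any parity that it might send involves a bit that the decoder neither
wants nor learns. We design the family of channels so that a good code has to
send sums of matched pairs of bits. The matching defines a graph on the letter
positions, and one decoder fails when a cycle of this graph is erased. Such a
graph always has cycles of length $O(\log n)$, which gives the first result.
For the second result we also force the graph to have many approximate
automorphisms. It must then fall apart into tiny pieces, and short cycles are
everywhere. The main difficulty is that these conclusions must hold for
arbitrary codes with a \emph{linear} number of spare bits.

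We build on several known ideas. Linear relations are imposed through side
information, as in index coding \cite{ESG}. Linear structure is extracted with
the entropic Balog-Szemer\'edi-Gowers lemma \cite{Tao} and the theorem of
Gowers, Green, Manners and Tao \cite{GGMT}. Matchings are identified by an area
theorem \cite{AKB} and the spectral approach to intersecting families
\cite{FKN,Friedgut}. The good codes are related to cycle codes \cite{DZ}, and
our way of finding short cycles resembles the Kikuchi-graph method \cite{HKM}.

The paper is organized as follows. Section \ref{sec:form} defines the problem.
Section \ref{sec:main} reviews known results and states the main theorems.
Section \ref{sec:con} constructs the two sources, and Section \ref{sec:struct}
describes the structure of their good codes. Section \ref{sec:sum} concludes.
The proofs appear in Appendix \ref{app:proofs}, and three auxiliary lemmas
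appear in Appendix \ref{app:lemmas}.

\section{Problem Formulation}\label{sec:form}

\subsection{Notation Conventions}

Bold letters denote blocks of $n$ letters, and $[n]=\{1,\dots,n\}$. Logarithms
are binary, $h_B$ is the binary entropy function, and bits are added in $\F_2$.
For a subspace $K$, we write $A\bmod K$ for the coset of $K$ that contains $A$.
Graphs may have loops and parallel edges, and a loop contributes $2$ to the
degree. A set of edges is \emph{even} if it gives every vertex an even degree.
The constants in $O(\cdot)$ are absolute. When a small parameter $\epsilon$ is
present, $\varrho$ denotes a quantity that depends only on $\epsilon$ and tends
to $0$ with it. Its value may change from one occurrence to the next.

\subsection{Coding with Uncertain Side Information}

A \emph{source} consists of a distribution $P_X$, finitely many channels
$W_j(y|x)$, and a function $\phi(x,y)$, all over finite alphabets. The block
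$\bX$ is drawn i.i.d.\ from $P_X$ and passed through the memoryless channel
$W_j$ to give $\mathbf{Y}_j$. The encoder does not know $j$. It maps $\bX$ to a
codeword $M$ in a prefix-free set of binary strings. From $(M,\mathbf{Y}_j)$,
the decoder estimates the \emph{demand} $\bZ_j=(\phi(X_i,Y_{j,i}))_{i\in[n]}$.

Our channels have disjoint output alphabets, so $\mathbf{Y}_j$ reveals $j$. We
may therefore speak of one decoder per channel, each with its own demand. In
this view the model is a source network with known statistics, and we take the
$\mathbf{Y}_j$ to be conditionally independent given $\bX$. We use three
figures of merit:
\begin{itemize}
\item $p_e$, the largest block error probability of any decoder;
\item $p_s$, the largest expected fraction of wrong letters of any decoder;
\item $p_c$, the probability that all decoders are correct simultaneously.
\end{itemize}
A code has \emph{fixed rate} $\RR$ if all codewords have the same length, at
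most $n\RR$. The \emph{optimal rate} $\RR^*$ is the infimum of the rates at
which fixed-rate codes attain $p_e\to0$. Our converses assume only
$H(M)\le n\RR$, so they cover variable-rate codes of average rate $\RR$.

\section{Error and Correct-Decoding Exponents}\label{sec:main}

\subsection{Previous Work}

If every decoder wants $X$, then $\RR^*=\max_jH(X|Y_j)$ \cite{Sgarro}, and the
error exponent is positive above $\RR^*$ \cite{CK}. If there is one channel and
$\phi$ is arbitrary, then $\RR^*$ is a conditional graph entropy \cite{OR}. The
covering and binning scheme that attains it has exponentially small error, and
the exponential strong converse, with its exact exponent, is derived in
\cite{Watanabe}. Error exponents for related problems with side information are
studied in \cite{KW}. Our model combines these two settings. It is also known as
computation broadcast \cite{SJ,Malak}, and its optimal rate is unknown in
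general.

Strong converses for a class of source networks that need not have single-letter
descriptions appear in \cite{GE}. For channel networks with independent
messages, Kosut and Kliewer \cite{KK} relate the exponential strong converse to
the question of whether a link of vanishing capacity can change the capacity
region.

\subsection{Main Results}

Our first theorem concerns rates above $\RR^*$.

\begin{thm}\label{thm:one}
There are a source $\mathcal{F}_1$ and a constant $\epsilon_0>0$ such that
$\RR^*=6$, and for every $\RR\in(6,6+\epsilon_0]$ and all sufficiently large
$n$:
\begin{enumerate}
\item some code of fixed rate $\RR$ has $p_e\le n^{-1}$;
\item every code with $H(M)\le n\RR$ has $p_e\ge n^{-33}$.
\end{enumerate}
Here $X$ is uniform on $\{0,1\}^{18}$, and there are $19$ channels with rational
transition probabilities.
\end{thm}

Allowing the rate to overshoot occasionally, as in \cite{WM}, does not help.

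\begin{cor}\label{cor:excess}
For $\mathcal{F}_1$, let $\RR<6+\epsilon_0$. If a sequence of variable-rate codes
satisfies $\P(\text{$M$ has more than $n\RR$ bits})\to0$, then
$\frac1n\log p_e\to0$.
\end{cor}

Our second theorem concerns rates below $\RR^*$.

\begin{thm}\label{thm:two}
There are a source $\mathcal{F}_2$ and a constant $\epsilon_0>0$ such that for
every $\RR\in(8,8+\epsilon_0]$:
\begin{enumerate}
\item some sequence of codes of fixed rate $\RR$ has $p_s\to0$ and
$\frac1n\log p_c\to0$;
\item for all sufficiently large $n$, every code with $H(M)\le n\RR$ has
$p_e\ge\epsilon_0$.
\end{enumerate}
Here $X$ is uniform on $\{0,1\}^{26}$, and there are $29$ channels with rational
transition probabilities.
\end{thm}

Thus $\RR^*\ge8+\epsilon_0$. Nonetheless, the correct-decoding exponent is zero
at every rate above $8$, and these rates suffice for vanishing symbol error. A
trickle of interaction closes the gap.

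\begin{cor}\label{cor:link}
For $\mathcal{F}_2$, suppose that one designated decoder may send $o(n)$ bits to
the encoder and receive $o(n)$ bits in reply. Then $p_e\to0$ is attainable at
every rate above $8$.
\end{cor}

\section{Construction of the Sources}\label{sec:con}

\subsection{Constraints}

A source letter is a pair $X=(\Xi,D)$ of independent uniform bit strings, called
the \emph{core} and the \emph{pad}. The pad has $\RR_0$ bits. A \emph{view} is
the output $V$ of a channel whose input is $\Xi$. Each decoder comes from a
constraint of one of two kinds.
\begin{itemize}
\item A \emph{decoding constraint} is a pair $(V,Z)$, where $Z$ is a function of
$(\Xi,V)$. The decoder observes $(V,D)$ and wants $Z$.
\item A \emph{masking constraint} is a pair $(V,h)$ with
$0\le H(\Xi|V)-h\le\RR_0$. We call $h$ its \emph{level}. The decoder observes
$(V,\tilde D)$ and wants $D$. Here $\tilde D$ equals $D$ with probability
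$(H(\Xi|V)-h)/\RR_0$, independently of everything else, and is an erasure symbol
otherwise.
\end{itemize}
A masking decoder uses up part of the rate on the pad. At rates close to
$\RR_0$, the codeword must therefore leave about $h$ bits per letter of the core
unknown to it. The next lemma makes this precise in both directions.

\begin{lem}\label{lem:pad}
Consider either of the sources defined in Subsection \ref{sub:two}.

(a) Suppose that $H(M)\le n(\RR_0+\epsilon)$, $p_e\le\epsilon$ and
$n\ge1/\epsilon$, and put $T=(M,\bD)$. Then
$H(\bXi|T)\ge n(H(\Xi)-\RR_0-\epsilon)$. Every masking constraint satisfies
$H(\bXi|T,\bV)\ge n(h-O(\epsilon))$, and every decoding constraint satisfies
$H(\bZ|T,\bV)=O(\epsilon n)$.

(b) Fix $\gamma>0$. Let $M^\circ$ be a function of $\bXi$ with at most
$2^{n(\RR_0+\gamma)}$ values. Suppose that for every masking constraint,
\[
\P\{-\log P(\bXi|M^\circ,\bV)<n(h-\gamma)\}\le\eta .
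\]
Then there is a code of length $\lceil n(\RR_0+4\gamma)\rceil$ from which all
decoders recover $(M^\circ,\bD)$, except on an event of probability
$O(\eta+2^{-cn})$, where $c>0$ depends only on $\gamma$. This event depends only
on $\bX$ and on the side information of the masking decoders.
\end{lem}

\subsection{The Two Sources}\label{sub:two}

A \emph{register} is a group of four bits $\xi=(u^0,u^1,w^0,w^1)$. Its
\emph{left port} is $(u^0,u^1)$ and its \emph{right port} is $(w^0,w^1)$. We
write $\xi^b=(u^b,w^b)$ for $b\in\{0,1\}$. Some views assign independent random
\emph{colors} to ports. The colors are part of the view, and they determine what
else is shown:
\begin{itemize}
\item a port of color $b\in\{0,1\}$ hides its bit with superscript $b$ and shows
the other bit;
\item a port of color $2$ shows both bits;
\item a port of color $*$, called \emph{starred}, shows only the sum of its bits.
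\end{itemize}

The core of $\mathcal{F}_1$ consists of three registers $\xi_1,\xi_2,\xi_3$, and
$\RR_0=6$. The core of $\mathcal{F}_2$ has, in addition, a register $\xi_0$ and a
pair of \emph{label} bits $\Lambda=(\alpha,\beta)$, and $\RR_0=8$.

Every register $\xi$, in either source, is subject to the following four masking
constraints. Their views also show the entire core outside $\xi$.
\begin{itemize}
\item[(M1)] Three constraints of level $1$, which show $\xi^0$, $\xi^1$ and
$\xi^0+\xi^1$, respectively.
\item[(M2)] One constraint of level $2/9$, in which both ports are colored
uniformly from $\{0,1,2\}$.
\end{itemize}
Every register is also subject to two decoding constraints. Their views show
nothing outside the register, except that for $\xi_0$ they show $\Lambda$.
\begin{itemize}
\item[(D1)] The view is $(u^0,u^1)$ and the demand is $(w^0,w^1)$.
\item[(D2)] The left port is colored uniformly from $\{0,1,*\}$, and the right
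port uniformly from $\{0,1,2\}$. The demand is $u^0$ if the left port is starred,
and is empty otherwise.
\end{itemize}
Both sources have one more decoding constraint. Its decoder is the one that
cannot be made exponentially reliable.
\begin{itemize}
\item[(D3)] Each of the six ports of $\xi_1,\xi_2,\xi_3$ receives the colors
$0,1,*$ with probabilities $\frac14,\frac14,2^{-8}$, and the color $2$ otherwise.
The view also shows the sum of the superscript-$0$ bits of the starred ports. The
demand is the list of these bits.
\end{itemize}
Finally, $\mathcal{F}_2$ has four more masking constraints, all of level $1$.
\begin{itemize}
\item[(M3)] For each $s\in\{1,2,3\}$, a view that shows the core outside
$\xi_0,\xi_s$, together with
\[
u_s^0+u_0^0,\qquad w_s^0+u_0^1,\qquad w_0^0+u_s^1,\qquad w_0^1+w_s^1 .
\]
\item[(M4)] A view that shows the whole core except $u_0^\alpha$ and
$w_0^\beta$.
\end{itemize}
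The values of $H(\Xi|V)-h$ in (M1)--(M4) are $1$, $10/9$, $3$ and $1$, so all
these constraints are admissible.

\subsection{Matching Codes}\label{sub:match}

Consider a block $\bxi$ of one register and a permutation $\sigma$ of $[n]$.
Match the left port of letter $i$ with the right port of letter $\sigma(i)$. The
\emph{$\sigma$-syndrome} of $\bxi$ consists of the $2n$ bits
$u_i^b+w_{\sigma(i)}^b$. A \emph{matching code} conveys one syndrome per
register. We denote the permutations of $\xi_1,\xi_2,\xi_3$ by
$\sigma_1,\sigma_2,\sigma_3$, and that of $\xi_0$ by $\pi$. Let $G$ be the
$6$-regular graph on $[n]$ with the $3n$ edges $i\to\sigma_s(i)$. Every edge of
$G$ joins two ports, and we call it \emph{starred} if both are starred in (D3).

For given colors and labels, the register contents on which all syndromes and
all shown bits vanish form a linear space. We call its dimension the
\emph{ambiguity} of the view. The following facts are verified directly.
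\begin{itemize}
\item In (M1) the ambiguity is $n$. In (M2) it is the number of matched pairs
whose ports have the same color in $\{0,1\}$, which is binomial with parameters
$(n,2/9)$.
\item In (M4) the ambiguity is $|\{i:\alpha_i=\beta_{\pi(i)}\}|$.
\item In (M3) the ambiguity is the number of cycles of the permutation
$(\sigma_s\pi)^{-1}\pi\sigma_s$. Indeed, let $\Pi,\Pi_s$ be the matrices of
$\pi,\sigma_s$. An element of the space is determined by
$\mathbf{x}=\mathbf{u}_s^0=\mathbf{u}_0^0$, through
$\mathbf{u}_0^1=\Pi_s\mathbf{x}$ and $\mathbf{u}_s^1=\Pi\mathbf{x}$. The last of
the four sums then requires $\Pi\Pi_s\mathbf{x}=\Pi_s\Pi\mathbf{x}$.
\item Decoders (D1) and (D2) never err. In (D2), the partner of a starred port
shows at least one bit, and the sum then gives the other.
\item For the same reason, decoder (D3) learns every starred port whose partner
is not starred. It then knows, at each vertex, the sum of the superscript-$0$
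bits of the incident starred edges. Hence it succeeds if the starred edges form
a forest.
\end{itemize}

\section{The Structure of Good Codes}\label{sec:struct}

In this section, we state the two lemmas behind the converses. The first says
that after a little more information is revealed, any good code contains a
matching code.

\begin{lem}\label{lem:rigid}
Let $\bxi$ be a random block of one register, with an arbitrary distribution,
and let $T$ be a finite random variable. Let $\bV$ be the view of this register
in (M2), and let $\bV'$ and $\bZ$ be its view and demand in (D2), with colors
independent of $(\bxi,T)$. Suppose that
\begin{enumerate}
\item[(i)] $H(\bxi|T,\bxi^0)$, $H(\bxi|T,\bxi^1)$ and
$H(\bxi|T,\bxi^0+\bxi^1)$ are at least $(1-\epsilon)n$;
\item[(ii)] $H(\mathbf{w}^0,\mathbf{w}^1|T,\mathbf{u}^0,\mathbf{u}^1)\le\epsilon n$;
\item[(iii)] $H(\bxi|T,\bV)\ge(2/9-\epsilon)n$;
\item[(iv)] $H(\bZ|T,\bV')\le\epsilon n$.
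\end{enumerate}
Then there is a random variable $T'$, generated from $(T,\bxi)$ with fresh
randomness, such that $I(\bxi;T'|T)\le\varrho n$, and such that $T'$ determines
$T$, a permutation $\sigma$, and the $\sigma$-syndrome of $\bxi$.
\end{lem}

We outline the argument. Conditions (i) and (ii) essentially confine $\bxi^0$ and
$\bxi^1$ to cosets of the \emph{same} linear code. Fix a left port, and consider
the sets of other ports whose erasure leaves it undetermined by this code.
Condition (iv) says that two disjoint sets rarely both have this property, so
the family is nearly intersecting. Condition (iii) says that it is nearly as
large as an intersecting family can be. Such a family is close to the family of
all sets that contain one fixed port, and that port is the partner.

The second lemma says that a small linear number of extra bits cannot protect
the short cycles of $G$.

\begin{lem}\label{lem:cycle}
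There is an absolute constant $\delta>0$ with the following property. Let $T^*$
be generated from $\bX$ with fresh randomness. Suppose that $T^*$ determines $M$,
$\bD$, permutations $\sigma_1,\sigma_2,\sigma_3$, the corresponding syndromes of
$\bxi_1,\bxi_2,\bxi_3$, and a family of disjoint subsets of $[n]$, called parts.
Suppose also that each part has at most $m$ elements, where $m\ge2$, that
\[
H(\bxi_1,\bxi_2,\bxi_3|T^*)\ge(6-\delta)n,
\]
and that the expected number of edges of $G$ that lie inside parts is at least
$(3-\delta)n$. Then the error probability of decoder (D3) is at least
\begin{equation}\label{eq:cycle}
\frac1{40}\left[1-\exp\left(-\frac{n}{20m}\,(2m)^{-32}\right)\right].
\end{equation}
\end{lem}

For Theorem \ref{thm:one} we take the single part $[n]$. For Theorem
\ref{thm:two}, constraints (M3) and (M4) force $\pi$ to be an approximate
automorphism of $G$ that carries the labels $\boldsymbol\alpha$ to the labels
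$\boldsymbol\beta$. The graph is almost independent of the labels, so it needs
about $2^n$ such maps. An automorphism of a connected piece is determined by one
value, which costs only $\log n$ bits. Hence most pieces are small, and we can
take $m=\lceil\log^2n\rceil$.

\section{Summary}\label{sec:sum}

We have shown that in source coding with uncertain side information, neither the
error exponent nor the correct-decoding exponent need be positive on its side of
the optimal rate. A theory of exponents for this model, or for any model that
contains it, must therefore first determine at which rates the exponents are
positive. The optimal rate does not answer this question.

The results have limits. The sources were designed for the purpose, and we have
not tried to optimize $\epsilon_0$ or the powers of $n$. It is essential that
the demand depends on the side information and must be recovered exactly. We
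make no claim about lossy coding, or about networks with independent messages.
Theorem \ref{thm:two} refutes the exponential strong converse, but leaves open
whether $p_c$ must tend to zero below $\RR^*$. We also do not know whether two
decoders are enough for either phenomenon.

\appendices

\section{Proofs}\label{app:proofs}

\begin{IEEEproof}[Proof of Lemma \ref{lem:pad}]
(a) The first claim holds because $I(\bXi;M|\bD)\le H(M)$. The claim on decoding
constraints is Fano's inequality. For a masking constraint,
$H(D|\tilde D)=\RR_0-H(\Xi|V)+h$. By the chain rule and Fano's inequality,
\begin{align*}
H(M)&\ge I(M;\bD|\bV,\tilde\bD)+I(M;\bXi|\bV,\bD)\\
&\ge nH(D|\tilde D)-1-\epsilon n\RR_0+nH(\Xi|V)-H(\bXi|T,\bV)\\
&=n(\RR_0+h)-O(\epsilon n)-H(\bXi|T,\bV).
\end{align*}

(b) Since $M^\circ$ is a function of $\bXi$, a masking decoder has
\[
-\log P(M^\circ,\bD|\bV,\tilde\bD)
=-\log P(\bXi|\bV)+\log P(\bXi|M^\circ,\bV)-\log P(\bD|\tilde\bD).
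\]
The first and last terms are sums of bounded i.i.d.\ variables. By Hoeffding's
inequality and the hypothesis, the left side is at most $n(\RR_0+3\gamma)$,
except with probability $\eta+O(2^{-cn})$. Outside this event, $(M^\circ,\bD)$
lies in a list of at most $2^{n(\RR_0+3\gamma)}$ candidates known to the decoder.
Every other decoder knows $\bD$, and so it has such a list without using its
view. Assign the pairs $(M^\circ,\bD)$ to random bins, and send the bin index. A
given list contains a wrong candidate from the same bin with probability at most
$2^{-n\gamma}$. Now fix a binning that does at least as well as the average.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:rigid}]
We may assume that $\epsilon$ is small. Let $\cL$ and $\cR$ be the sets of left
and right ports of the block, each of size $n$. We regard $\bxi^0$ and $\bxi^1$
as vectors in $\F_2^{\cL\cup\cR}$, with entries $\xi_a^0$ and $\xi_a^1$.

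\emph{Step 1: Linear structure.} Put $A=\bxi^0$, $B=\bxi^1$ and $C=A+B$.
Condition throughout on $T$. By (ii), $H(A,B)\le(2+\epsilon)n$. Any two of
$A,B,C$ determine the third. It follows from (i) that each of the three has
entropy between $(1-\epsilon)n$ and $(1+2\epsilon)n$, that any two have mutual
information at most $3\epsilon n$, and that $H(A,B)\ge(2-2\epsilon)n$.

Apply Lemma \ref{lem:pfr} for each value of $T$. We get subspaces $K(T,C)$ with
\[
H(A\bmod K(T,C)\,|\,T,C)=O(\epsilon n),\qquad \E\dim K(T,C)=n+O(\epsilon n).
\]
Draw $C'$ from the conditional law of $C$ given $(T,A)$, using fresh randomness,
and put $K=K(T,C')$. The two estimates remain true with $C'$ in place of $C$.
Moreover, $I(\bxi;C'|T)=I(A;C|T)\le3\epsilon n$. Let a bar denote reduction
modulo $K$. Conditionally on $(T,C')$,
\[
H(C)=H(\bar C)+H(C|\bar C)\ge H(\bar B)-H(\bar A)+H(A|B,\bar A)
\ge H(\bar B)-2H(\bar A)+H(A|B).
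\]
Here $H(C)\le(1+2\epsilon)n$ and $H(A|B)\ge(1-4\epsilon)n$. Therefore
$H(\bar B|T,C')=O(\epsilon n)$.

Let $T_1=(T,C',\bar A,\bar B)$. Then $I(\bxi;T_1|T)=O(\epsilon n)$, so (iii)
holds with $T_1$ in place of $T$, up to $O(\epsilon n)$. Given $T_1$, the vector
$\bxi$ lies in a coset of $K\times K$, and
\[
\Delta:=2\E\dim K-H(\bxi|T_1)=O(\epsilon n).
\]
For a set $S$ of ports, let $K_S$ consist of the vectors of $K$ supported in $S$.
Given $T_1$, the left ports take at most $2^{2(\dim K-\dim K_\cR)}$ values. So
$H(\bxi|T_1,\mathbf{u}^0,\mathbf{u}^1)\ge2\E\dim K_\cR-\Delta$, and (ii) gives
\begin{equation}\label{eq:right}
\E\dim K_\cR=O(\epsilon n).
\end{equation}

\emph{Step 2: Nearly intersecting families.} For a port $a$, define
\[
f_a(S)=\dim K_{S\cup\{a\}}-\dim K_{S\setminus\{a\}}.
\]
This equals $1$ if some $v\in K_{S\cup\{a\}}$ has $v_a=1$, and $0$ otherwise.
Thus $f_a$ is monotone, and it does not depend on whether $a\in S$.

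For $t\le1/3$, color all ports independently by $0,1,2$ with probabilities
$t,t,1-2t$. Let $S_b$ be the set of ports of color $b$, let $\bV_t$ be the
resulting view, and let $O_a$ be the bits shown at the ports other than $a$. For
given values of $T_1$ and of the colors, put
\[
\eta_{a,b}=H(\xi_a^b\,|\,\xi_a^{1-b},O_a),\qquad
\nu_a=H(\xi_a^0\,|\,\xi_a^0+\xi_a^1,O_a).
\]
If $f_a(S_b)=0$, then $O_a$ determines $\xi_a^b$. Hence $\eta_{a,b}\le f_a(S_b)$.

Let $r(t)=\E\dim K_{S_0}$ and $\psi(t)=2r(t)-H(\bxi|T_1,\bV_t)$. Given $T_1$ and
$\bV_t$, the vector $\bxi$ lies in a coset of $K_{S_0}\times K_{S_1}$, so
$\psi\ge0$. Given $T_1$ and the colors, the shown bits have entropy at most
$2\dim K-\dim K_{S_0}-\dim K_{S_1}$, so $\psi\le\Delta$. Changing the color of
$a$ from $2$ to $b$ increases $\dim K_{S_b}$ by $f_a(S_b)$, and increases the
conditional entropy of $\bxi$ by $\eta_{a,b}$. Therefore
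\[
\psi'(t)=\sum_{a,b}\E\,[f_a(S_b)-\eta_{a,b}],
\]
and every term is nonnegative. By the mean value theorem, we can fix
$t\in[\frac13-\sqrt\epsilon,\frac13]$ with $\psi'(t)=O(\sqrt\epsilon\,n)$. By
(iii) and $\psi\ge0$, we have $r(1/3)\ge n/9-O(\epsilon n)$. Since $|r'|\le2n$,
\begin{equation}\label{eq:r}
r(t)\ge nt^2-O(\sqrt\epsilon\,n).
\end{equation}

Next we use (iv). The conditional entropy of $\bZ$ is at least the sum of the
conditional entropies of its bits, each given all the others. Knowing the other
demanded bits turns every other starred port into a port of color $2$. A left
port is starred with probability $1/3$. Hence
$\E\sum_{a\in\cL}\nu_a\le3\epsilon n$ when $t=1/3$ and the conditioning is on
$T$. Passing to $T_1$ and decreasing $t$ only add conditioning, so the bound
holds for our $t$ as well. Also,
\[
\nu_a\ge H(\xi_a^0,\xi_a^1|O_a)-1\ge\eta_{a,0}+\eta_{a,1}-1 .
\]
It follows that
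$f_a(S_0)f_a(S_1)\le\nu_a+\sum_b[f_a(S_b)-\eta_{a,b}]$, and so
\begin{equation}\label{eq:int}
\E\sum_{a\in\cL}f_a(S_0)f_a(S_1)=O(\sqrt\epsilon\,n).
\end{equation}

\emph{Step 3: Partners.} Write $S=S_0$. Adding the ports of $\cL\cap S$ one at a
time and using monotonicity, we get
$\dim K_S\le\dim K_\cR+\sum_{a\in\cL\cap S}f_a(S)$. By \eqref{eq:right} and
\eqref{eq:r},
\begin{equation}\label{eq:large}
\E\sum_{a\in\cL}[t-f_a(S)]\le O(\sqrt\epsilon\,n).
\end{equation}
Apply Lemma \ref{lem:fkn} to each $f_a$ with $a\in\cL$, for each value of $T_1$,
and sum. By \eqref{eq:int} and \eqref{eq:large}, there are ports $\tau(a)\ne a$,
determined by $T_1$, such that
\[
\sum_{a\in\cL}\P\big(f_a(S)\ne\mathbb{I}\{\tau(a)\in S\}\big)=O(\sqrt\epsilon\,n).
\]
Let $\mathcal{B}_S$ be the set of $a\in\cL$ for which
$f_a(S\setminus\{\tau(a)\})=1$ or $f_a(S\cup\{\tau(a)\})=0$. Since $t\ge1/4$, we
have $\E|\mathcal{B}_S|=O(\sqrt\epsilon\,n)$.

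Suppose that $a\in\cL\setminus\mathcal{B}_S$. On the space
$K_{S\cup\{a,\tau(a)\}}$, the functional $v\mapsto v_a$ is nonzero, and it
vanishes whenever $v_{\tau(a)}=0$. Over $\F_2$, this means that
$v_a=v_{\tau(a)}$ on the whole space, and in particular on $K_S$.

\emph{Step 4: The matching.} Let
$U=\{v:v_a=v_{\tau(a)}\text{ for all }a\in\cL\}$. By Step 3, $K_S\cap U$ has
codimension at most $|\mathcal{B}_S|$ in $K_S$. Its projection on $\cL$ is
supported in $\mathcal{A}_S=\{a\in\cL:a,\tau(a)\in S\}$, and has dimension at
least $\dim K_S-|\mathcal{B}_S|-\dim K_\cR$. Since $\E|\mathcal{A}_S|=nt^2$, the
expected codimension of this projection in $\F_2^{\mathcal{A}_S}$ is
$O(\sqrt\epsilon\,n)$, by \eqref{eq:right} and \eqref{eq:r}.

Let $\kappa$ be the codimension in $\F_2^\cL$ of the projection of $K\cap U$ on
$\cL$. This projection contains the previous one for every $S$. Using
$N=\lceil\epsilon^{-1/4}\rceil$ independent copies of $S$, we obtain
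\[
\E\kappa\le n(1-t^2)^N+O(N\sqrt\epsilon\,n)\le\varrho n .
\]
The vectors of $U$ are constant on the components of the graph with edges
$\{a,\tau(a)\}$. So at least $n-\kappa$ components meet $\cL$, and all but at
most $2\kappa$ left ports are the only left port in their component. On those
ports, $\tau$ is injective and takes values in $\cR$. Extend this restriction to
a bijection from $\cL$ to $\cR$, that is, to a permutation $\sigma$ of $[n]$.

The equations $v_a=v_{\sigma(a)}$, $a\in\cL$, hold on a subspace of $K\cap U$ of
dimension at least $n-3\kappa$. Hence the conditional entropy of the
$\sigma$-syndrome given $T_1$ is at most
$2\E(\dim K-n+3\kappa)\le\varrho n$. Let $T'$ consist of $T_1$ and this syndrome.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:cycle}]
For an edge $e$ of $G$, let $\zeta_e=(\zeta_e^0,\zeta_e^1)$ be the content of its
left port. Given $T^*$, the $6n$ bits $\zeta$ determine the three registers.
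Thus $H(\zeta|T^*)\ge(6-\delta)n$.

Call the bit $\zeta_e^b$ \emph{hidden} if both ports of $e$ have color $b$. This
has probability $1/16$. Call $e$ \emph{open} if neither of its bits is hidden.
Let $\cH$ be the set of hidden bits, and let $Y$ be the vector of values of all
the other bits. Given $T^*$, the colors of different edges are independent, and
they are independent of $\zeta$. Given $(T^*,\cH)$, the open edges are starred
independently, each with probability at least $2^{-16}$. For a set $c$ of open
edges, let $y+c$ be obtained from $y$ by flipping both bits of every edge in $c$.

\emph{Step 1: A stronger decoder.} Let $\mu$ be the law of $Y$ given $(T^*,\cH)$.
Draw $\Theta$ uniformly from $(0,\mu(Y))$, and put $\Omega=\{y:\mu(y)>\Theta\}$.
Given $(T^*,\cH,\Theta)$, the vector $Y$ is uniform on $\Omega$.

Give the decoder $T^*$, the colors, $\Theta$, and the set of all vectors $Y+c$,
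where $c$ ranges over the even sets of starred edges. These data determine the
view in (D3). Distinct vectors of the set correspond to distinct demands. Given
the data, $Y$ is uniform on the intersection of the set with $\Omega$. So the
error probability is at least
\begin{equation}\label{eq:twin}
\tfrac12\,\P\big(Y+c\in\Omega\text{ for some nonempty even set $c$ of starred edges}\big).
\end{equation}

\emph{Step 2: Most single flips stay in $\Omega$.} Let $Y_{\sim e}$ be the part
of $Y$ outside $e$. For given $(T^*,\cH)$, put
\[
J_e^b=1-H(\zeta_e^b|\zeta_e^{1-b},Y_{\sim e}).
\]
These numbers are nonnegative, and do not depend on the colors of $e$. The
entropy of $Y$ is at most $6n-|\cH|$, and the hidden bits add at most
$\sum_{(e,b)\in\cH}(1-J_e^b)$. Therefore
\[
\delta n\ge\E\sum_{(e,b)\in\cH}J_e^b=\frac1{16}\sum_{e,b}\E J_e^b .
\]
For an open edge $e$, we have $2-H(\zeta_e|Y_{\sim e})\le J_e^0+J_e^1$. The
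probability that $Y+e\notin\Omega$ equals $\sum_y[\mu(y)-\mu(y+e)]_+$. This is at
most twice the average total variation distance between the uniform law and the
law of $\zeta_e$ given $Y_{\sim e}$. By Pinsker's inequality, it is at most
$\sqrt{2(J_e^0+J_e^1)}$. By the Cauchy-Schwarz inequality, the expected number of
open edges with $Y+e\notin\Omega$ is at most $n\sqrt{96\delta}$.

Call an edge \emph{soft} if it is open, lies inside a part, and satisfies
$Y+e\in\Omega$. For small $\delta$, the expected number of soft edges is at least
\[
\big[\tfrac78(3-\delta)-\sqrt{96\delta}\,\big]n\ge2.6\,n .
\]

\emph{Step 3: Short cycles.} Let $\ell=\lceil\log m\rceil$. Call a part
\emph{weak} if $Y+c\in\Omega$ for some nonempty even set $c$ of at most $2\ell$
open edges inside it. Apply Lemma \ref{lem:moore} to the open edges of each part,
and recall that $Y$ is uniform on $\Omega$. If $N$ is the number of vertices in
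weak parts, we get $2.6\,n\le2n+6\E N$. So $\E N\ge n/10$, and
$\P(N\ge n/20)\ge1/20$.

On this event there are at least $n/(20m)$ weak parts. Choose one witness $c$ in
each. The witnesses are disjoint, and they are determined by
$(T^*,\cH,Y,\Theta)$. They are therefore fully starred independently, each with
probability at least $2^{-32\ell}\ge(2m)^{-32}$. Now \eqref{eq:cycle} follows from
\eqref{eq:twin}.
\end{IEEEproof}

The direct parts of both theorems use the following graphs. By \cite{ES}, for
every $g\ge3$ there is a $6$-regular graph $G_g$ of girth at least $g$ on
$m_g\le6^g$ vertices. By Petersen's $2$-factor theorem, it is the graph of three
permutations. Place $\lfloor n/m_g\rfloor$ disjoint copies of $G_g$ on $[n]$, and
let all permutations fix the remaining letters. Let $M^\circ$ consist of the
syndromes, together with the register contents of the remaining letters. These
extra bits lower each ambiguity by $O(m_g)$. A starred cycle contains $g$
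consecutive starred edges. Hence a given copy contains a starred cycle with
probability at most
\begin{equation}\label{eq:copy}
m_g\,6^g\,2^{-16g}\le m_g6^{-5g}\le6^{-4g}.
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{thm:one}]
\emph{Direct part.} Take $g=\lfloor\log_6\sqrt n\rfloor$, so that
$m_g\le\sqrt n$. Given $M^\circ$ and a masking view, $\bXi$ is uniform on an
affine space. By Subsection \ref{sub:match} and Hoeffding's inequality, Lemma
\ref{lem:pad}(b) applies for every $\gamma>0$, with exponentially small $\eta$.
Once $M^\circ$ is recovered, only decoder (D3) can err. By \eqref{eq:copy}, it
does so with probability at most $n6^{-5g}=O(n^{-3/2})$. This proves the first
claim, and shows that $\RR^*\le6$.

Conversely, if $p_e\to0$, then the independence of the registers and (D1) give
\[
H(M)\ge\sum_{s=1}^3I(\bxi_s;M|\bD)\ge6n-o(n).
\]
Hence $\RR^*=6$.

\emph{Converse part.} Fix a small $\epsilon$, and let $n$ be large. Let
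$H(M)\le n(6+\epsilon)$. We may assume that $p_e\le\epsilon$. By Lemma
\ref{lem:pad}(a), each register satisfies the hypotheses of Lemma \ref{lem:rigid}
with $T=(M,\bD)$, and with $O(\epsilon)$ in place of $\epsilon$. For (i) and
(iii), we use that dropping the rest of the core from the conditioning does not
decrease entropy.

Generate the resulting variables $T_1',T_2',T_3'$ with independent randomness,
and let $T^*=(T_1',T_2',T_3')$. They are conditionally independent given
$(T,\bXi)$, so
\begin{equation}\label{eq:extra}
I(\bXi;T^*|T)\le\sum_{s=1}^3I(\bxi_s;T_s'|T)\le\varrho n .
\end{equation}
Since $H(\bXi|T)\ge(6-\epsilon)n$, we get $H(\bXi|T^*)\ge(6-\varrho)n$. If
$\epsilon$ is small enough, Lemma \ref{lem:cycle} applies with the single part
$[n]$ and $m=n$. The bound \eqref{eq:cycle} then exceeds $n^{-33}$ for large $n$.
Take $\epsilon_0=\epsilon$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:excess}]
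At most $2^{n\RR}$ codewords have length at most $n\RR$, and $M$ is a function of
$\bX$. Hence $H(M)\le n\RR+o(n)$, and Theorem \ref{thm:one} gives
$p_e\ge n^{-33}$ for large $n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:two}]
\emph{Direct part.} Fix $g$, and use the permutations $\sigma_s$ described above.
Let $\pi$ permute the copies of $G_g$, preserving the position of each letter
within its copy. Then $\pi$ commutes with every $\sigma_s$, so the ambiguity in
(M3) is $n$.

Choose $\pi$, as a function of the labels, to maximize the number of copies whose
$\alpha$-pattern equals the $\beta$-pattern of their image. There are only
$2^{m_g}$ patterns. By the law of large numbers, all but a vanishing fraction of
the copies are matched in this way, with probability tending to $1$. The
ambiguity in (M4) is then $n-o(n)$.

Every decoder that needs $\pi$ sees the labels, and so does every masking
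decoder. Thus Lemma \ref{lem:pad}(b) applies for every $\gamma>0$, with
$\eta\to0$. Its exceptional event is independent of the colors in (D3). By
\eqref{eq:copy}, at any rate above $8$ and for all large $n$,
\[
p_s\le2\cdot6^{-4g},\qquad p_c\ge\tfrac12\,(1-6^{-4g})^n .
\]
Now let $g$ tend to infinity sufficiently slowly with $n$.

\emph{Converse part.} Fix a small $\epsilon$, and let $n$ be large. Suppose that
$H(M)\le n(8+\epsilon)$ and $p_e\le\epsilon$. Put $T=(M,\bD)$, and construct $T^*$
from the registers $\xi_1,\xi_2,\xi_3$ as in the proof of Theorem \ref{thm:one}.
Then \eqref{eq:extra} holds.

By Lemma \ref{lem:pad}(a), $H(\bXi|T)\ge(10-\epsilon)n$. By (D1),
$H(\bxi_s|T,\boldsymbol\Lambda)\le(2+O(\epsilon))n$ for each of the four
registers. Also, $H(\boldsymbol\Lambda)=2n$. Together with \eqref{eq:extra}, these
bounds give
\begin{equation}\label{eq:labels}
H(\bxi_1,\bxi_2,\bxi_3|T^*)\ge(6-\varrho)n,\qquad
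H(\boldsymbol\Lambda|T^*)\ge(2-\varrho)n .
\end{equation}

Next, apply Lemma \ref{lem:rigid} to $\bxi_0$, with $(T,\boldsymbol\Lambda)$ in
the role of $T$. We get a variable $T_0'$ that determines a permutation $\pi$ and
the $\pi$-syndrome of $\bxi_0$. As in \eqref{eq:extra},
$I(\bXi;T^*,T_0'|T,\boldsymbol\Lambda)\le\varrho n$. The views in (M3) and (M4)
contain the labels. For each of them, Lemma \ref{lem:pad}(a) therefore yields
\[
H(\bXi|T^*,T_0',\bV)\ge(1-\varrho)n .
\]
The left side is at most the expected ambiguity of the view. Define
\[
\mathcal{E}=\{(i,s):\pi\sigma_s(i)\ne\sigma_s\pi(i)\},\qquad
\mathcal{N}=\{i:\alpha_i\ne\beta_{\pi(i)}\},
\]
and regard $\mathcal{E}$ as a set of edges of $G$. A permutation that moves $k$
points has at most $n-k/2$ cycles. By Subsection \ref{sub:match},
$\E|\mathcal{E}|\le\varrho n$ and $\E|\mathcal{N}|\le\varrho n$. Consequently,
$H(\mathcal{E},\mathcal{N})\le4nh_B(\varrho)$.

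Let $m=\lceil\log^2n\rceil$. Call a component of $G-\mathcal{E}$ \emph{small} if
it has at most $m$ vertices, and let $N$ be the number of vertices in small
components. Given $(T^*,\boldsymbol\alpha)$, we describe $\boldsymbol\beta$ as
follows. First specify $\mathcal{E}$ and $\mathcal{N}$. Then specify the value of
$\pi$ at the least vertex of every component that is not small. This costs at
most $(n/m)\log n$ bits. Along every edge outside $\mathcal{E}$, the value of
$\pi$ at one end determines its value at the other. So we now know $\pi$ on these
components, and hence $\boldsymbol\beta$ on their image. Finally, specify the
remaining $N$ entries of $\boldsymbol\beta$. By \eqref{eq:labels},
\[
(1-\varrho)n\le H(\boldsymbol\beta|T^*,\boldsymbol\alpha)
\le4nh_B(\varrho)+\frac{n}{\log n}+\E N .
\]
Thus $\E N\ge(1-\varrho)n$ for large $n$.

Every vertex has three outgoing edges, so the small components contain at least
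$3N-|\mathcal{E}|$ edges. For each value of $T^*$, choose disjoint parts of size
at most $m$ that contain as many edges of $G$ as possible. The expected number of
these edges is at least $(3-\varrho)n$. If $\epsilon$ is small enough, Lemma
\ref{lem:cycle} applies, by \eqref{eq:labels}. For our $m$, the bound
\eqref{eq:cycle} tends to $1/40$. If also $\epsilon<1/40$, this contradicts
$p_e\le\epsilon$. Take $\epsilon_0=\epsilon$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:link}]
Use the codes from the direct part of Theorem \ref{thm:two}. Decoder (D3) reports
which copies of $G_g$ contain a starred cycle. This takes at most $n/m_g$ bits.
The encoder replies with the contents of $\xi_1,\xi_2,\xi_3$ on those copies. By
\eqref{eq:copy} and the law of large numbers, $24\cdot6^{-4g}n$ bits suffice with
probability tending to $1$. Both lengths are $o(n)$ when $g$ tends to infinity
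slowly.
\end{IEEEproof}

\section{Auxiliary Lemmas}\label{app:lemmas}

For random vectors $A,A'$ in $\F_2^N$, define
$d[A;A']=H(A+A')-\frac12H(A)-\frac12H(A')$, where $A$ and $A'$ are replaced by
independent copies. We use the following theorem \cite[Theorem 1.8]{GGMT}. For
all $A,A'$, there is a subspace $K$ such that
\begin{equation}\label{eq:ggmt}
d[A;U_K]+d[A';U_K]\le11\,d[A;A'],
\end{equation}
where $U_K$ is uniform on $K$. The first lemma combines this with the argument of
\cite{Tao}.

\begin{lem}\label{lem:pfr}
Let $A,B$ be jointly distributed in $\F_2^N$, and let $C=A+B$. There are
subspaces $K(c)$ such that $H(A\bmod K(C)\,|\,C)$ and
$|\E\dim K(C)-H(A|C)|$ are both at most
\[
11\,[H(C)-H(A|C)+2I(A;B)] .
\]
\end{lem}

\begin{IEEEproof}
Let $(A_1,B_1)$ and $(A_2,B_2)$ be conditionally independent copies of $(A,B)$
given $C$. Put $Q=A_1+B_2=B_1+A_2=A_1+A_2+C$. By submodularity,
\[
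H(Q)+H(Q,A_1,B_1)\le H(Q,A_1)+H(Q,B_1)\le2H(A)+2H(B).
\]
Since $H(Q,A_1,B_1)=2H(A,B)-H(C)$, we get
$H(A_1+A_2|C)\le H(Q)\le H(C)+2I(A;B)$. Let $A_c$ have the law of $A$ given
$C=c$. We have shown that the average of $d[A_c;A_c]$ is at most the bracket in
the statement.

By \eqref{eq:ggmt}, there is a subspace $K=K(c)$ with
\[
2H(A_c\bmod K)+\dim K-H(A_c)=2d[A_c;U_K]\le11\,d[A_c;A_c].
\]
Also, $H(A_c)\le H(A_c\bmod K)+\dim K$. So $H(A_c\bmod K)$ and
$|\dim K-H(A_c)|$ are both at most $11\,d[A_c;A_c]$. Now average over $c$.
\end{IEEEproof}

The second lemma is a version of the stability results in \cite{FKN,Friedgut}.

\begin{lem}\label{lem:fkn}
Let $t\in[\frac14,\frac13]$. Place each element of a nonempty finite set
independently in $S_0$, in $S_1$, or in neither, with probabilities $t,t,1-2t$.
Let $f$ be a $\{0,1\}$-valued function of subsets, and put
\[
\theta=\E f(S_0)f(S_1)+\frac{t}{1-t}\,\big(t-\E f(S_0)\big).
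\]
Then $\theta\ge0$, and some element $j$ satisfies
$\P(f(S_0)\ne\mathbb{I}\{j\in S_0\})=O(\theta)$.
\end{lem}

\begin{IEEEproof}
Expand $f$ in the $t$-biased Fourier basis. Let $\bar f$ be its mean and
$\hat f_j$ its first-level coefficients. Let $W_1=\sum_j\hat f_j^2$, and let $W$
be its weight on levels two and above. The indicators of $j\in S_0$ and
$j\in S_1$ have correlation $-\rho$, where $\rho=t/(1-t)\in[\frac13,\frac12]$.
Hence
\[
\E f(S_0)f(S_1)\ge\bar f^2-\rho W_1-\rho^3W
=\frac{\bar f(\bar f-t)}{1-t}+(\rho-\rho^3)W,
\]
where we used $W_1=\bar f(1-\bar f)-W$. It follows that
$\theta\ge(\bar f-t)^2+W/4$. We may assume that $\theta$ is smaller than a
suitable absolute constant, and then $W_1\ge1/8$.

Let $L$ be the part of $f$ of degree at most one. Since $L^2-L=(L-f)(L+f-1)$, we
have $\|L^2-L\|_1\le2\sqrt W$. For polynomials of degree at most two in
$t$-biased bits with $t\in[\frac14,\frac13]$, the $2$-norm is at most an absolute
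constant times the $1$-norm \cite[Chapter 10]{OD}. The second level of $L^2-L$
has squared norm $4\sum_{i<j}\hat f_i^2\hat f_j^2$. Therefore
\[
W_1\big(W_1-\max_j\hat f_j^2\big)\le2\sum_{i<j}\hat f_i^2\hat f_j^2=O(W).
\]
So $f$ is within squared distance $O(\theta)$ of a function of a single indicator
$\mathbb{I}\{j\in S_0\}$. After rounding, we may take this function to be
$\{0,1\}$-valued. Its mean is $0$, $1$, $t$ or $1-t$, and is close to $t$. It is
therefore the indicator itself.
\end{IEEEproof}

The last lemma is a Moore bound for a lift of a graph.

\begin{lem}\label{lem:moore}
Let $\Gamma$ be a graph with $k\le m$ vertices and all degrees at most $6$, where
$m\ge2$, and let $\ell=\lceil\log m\rceil$. Suppose that the sets of edges of
$\Gamma$, under symmetric difference, act on a finite set by $y\mapsto y+c$. Let
$\Omega$ be a subset of that set. Let $\Omega'$ consist of those $y\in\Omega$ for
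which $y+c\in\Omega$ for some nonempty even set $c$ of at most $2\ell$ edges.
Then
\[
\sum_{y\in\Omega}|\{e:y+e\in\Omega\}|\le k\,(2|\Omega|+6|\Omega'|).
\]
\end{lem}

\begin{IEEEproof}
Orient $\Gamma$, and form a graph on the pairs $(v,y)$ with $y\in\Omega$. For each
edge $e=(v\to v')$ and each $y$ with $y,y+e\in\Omega$, join $(v,y)$ to $(v',y+e)$.
The left side of the inequality counts the edges of this graph. Delete the
vertices with $y\in\Omega'$. This removes at most $6k|\Omega'|$ edges, including
all those that lie over loops.

Suppose that more than $2k|\Omega|$ edges remain. Repeatedly deleting vertices of
degree at most two then leaves a nonempty subgraph of minimum degree at least
three. From one of its vertices there are at least $3\cdot2^{\ell-1}>k$
non-backtracking walks of length $\ell$. They project to distinct non-backtracking
walks in $\Gamma$.

If some projection repeats a vertex, its first closed segment is a cycle $c$.
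Otherwise, two projections are distinct paths with the same endpoints, and we let
$c$ be their symmetric difference. In either case, $c$ is a nonempty even set of
at most $2\ell$ edges, and the subgraph contains vertices $(v,y)$ and $(v,y+c)$.
Thus $y\in\Omega'$, which is a contradiction.
\end{IEEEproof}

\end{document}
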